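\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[Fixed points of BBM: a short proof]{A short proof of the classification of fixed points of Branching Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Chowdhury, Shekhar and Zhu \cite{CCSZ} showed that the locally finite fixed points of branching Brownian motion with critical or supercritical drift are the random shifts of the corresponding extremal point process. We give a short proof which treats the two cases together. Two monotonicity properties of the F-KPP equation take the place of Bramson's sharp estimates, and all the a priori information on a fixed point comes from one application of the ergodic theorem.
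\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setup and the goal.}
In a binary branching Brownian motion (BBM), particles perform independent standard Brownian motions and split in two at rate $1$. Starting with one particle at $0$, we denote the positions at time $t$ by $\chi_1(t),\dots,\chi_{n(t)}(t)$ and their maximum by $M_t$.

By a \emph{point process} we mean a random locally finite point measure on $\R$. Let $\theta=\sum_i\delta_{x_i}$ be one, and let $\chi^i$ be i.i.d.\ BBMs independent of $\theta$. The evolution of $\theta$ under BBM with drift $\lambda$ is
\begin{equation}\label{evolution}
\theta_t=\sum_i\sum_{k=1}^{n^i(t)}\delta_{x_i+\chi^i_k(t)-\lambda t}.
\end{equation}
This measure need not be locally finite, so we use the convention $e^{-\infty}=0$ in the following definition, which is taken from \cite{CCSZ}.

\begin{definition}\label{def-fixed}
A point process $\Pi$ is a \emph{fixed point} of BBM with drift $\lambda$ if its evolution $\Pi_t$ satisfies $\E[e^{-\langle f,\Pi_t\rangle}]=\E[e^{-\langle f,\Pi\rangle}]$ for every $t\ge0$ and every continuous, compactly supported $f\ge 0$.
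\end{definition}

Replacing $f$ by $\alpha f$ and letting $\alpha\downarrow0$ shows that $\Pi_t$ is then a.s.\ locally finite. It therefore has the same law as $\Pi$.

The fixed points were classified in three stages. For $\lambda>\sqrt2$, Kabluchko \cite{Kab} found those with locally finite intensity. For $\lambda=\sqrt2$, Chen, Garban and Shekhar \cite{CGS} found those with a top particle, and they described the domains of attraction in \cite{CGS2}. Finally, Chen, Chowdhury, Shekhar and Zhu \cite{CCSZ} removed both extra assumptions. Their proof treats the two regimes separately, cutting the line into six and four regions respectively. It rests on Bramson's sharp estimates for the F-KPP equation \cite{Bra} and, in the critical case, also on the results of \cite{CGS2}. Our goal is to prove the same theorem without these tools.

\subsection{Main result.}
Throughout the paper $\lambda\ge\sqrt2$, $\gamma=\sqrt{\lambda^2-2}$ and $\mu=\lambda+\gamma$. Set
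\[
\nu(dx)=\begin{cases}
\frac1{\sqrt{2\pi}}\,e^{-\mu x}\,dx&\text{if }\lambda>\sqrt2,\\[1mm]
\sqrt{\frac2\pi}\,(-x)e^{-\sqrt2x}\one_{\{x<0\}}\,dx&\text{if }\lambda=\sqrt2,
\end{cases}
\]
and let $\xi_t$ be the evolution \eqref{evolution} of a Poisson point process of intensity $\nu$. As $t\to\infty$, $\xi_t$ converges in law for the vague topology to a point process which is not a.s.\ empty. This is due to \cite{Kab} for $\lambda>\sqrt2$,\footnote{The result in \cite{Kab} is for integer times. It extends to real times by \eqref{poisson}, since for $\lambda>\sqrt2$ the map $t\mapsto\langle V_t\phi,\nu\rangle$ is nonincreasing: use \eqref{first-moment} and the invariance of $\nu$ under $e^sH_s$.} and to \cite{ABK} for $\lambda=\sqrt2$. The limit is by definition the \emph{extremal point process}. It is written $\widetilde{\cE}^\lambda_\infty$ in \cite{CCSZ}, and we write it $\cE$.

For $s\in\R$, let $\cE(\cdot-s)$ be obtained by adding $s$ to every atom of $\cE$. For $s=-\infty$, let it be the empty process.

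\begin{theorem}[Theorem 1.2 of \cite{CCSZ}]\label{main}
Let $\lambda\ge\sqrt2$. A point process $\Pi$ is a fixed point of BBM with drift $\lambda$ if and only if
\[
\Pi\overset{d}{=}\cE(\cdot-S)
\]
for some random variable $S$ with values in $[-\infty,\infty)$, independent of $\cE$.
\end{theorem}

\begin{remark}
We use nothing about $\cE$ beyond its definition above, and we use that only in Section~\ref{sec-proof}. The other outside inputs are classical: McKean's representation, the parabolic comparison principle, the critical travelling wave, and Birkhoff's ergodic theorem.
\end{remark}

\subsection{Ideas and outline of the proof.}
Let $v_t(x)$ be the probability that a particle started at $x$ has a descendant in $[0,\infty)$ at time $t$. More generally, let $V_t\phi(x)$ be the probability that some descendant at time $t$ is marked, when a particle at $y$ is marked with probability $\phi(y)$. We keep the plan of \cite{CGS} and \cite{CCSZ}, which has its roots in Liggett's work \cite{Lig}. One first locates the atoms of $\Pi$ that matter at a large time $t$. One then shows that $V_t\phi/v_t$ is nearly constant on them, so that $\Pi$ acts only through the single number $\langle v_t,\Pi\rangle$. We carry out both steps differently.

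For the first step, an atom far to the right overcrowds a fixed window during a time interval whose length is proportional to its distance. This observation is used in \cite[Proposition 3.2]{CCSZ} to show that $\Pi$ has large gaps. An excess of atoms far to the left has the same effect. But the evolution of a fixed point is stationary, so by the ergodic theorem the window is overcrowded only a small fraction of the time. Hence, almost surely, $\Pi$ has a top particle and at most $e^{(\mu+o(1))r}$ atoms in $[-r,0]$. A first moment bound then shows that only atoms at $-\gamma t+o(t)$ matter.

For the second step, earlier works compute the asymptotics of $V_t\phi$ and $v_t$ separately; see \cite{CR,BH} for $\lambda>\sqrt2$ and \cite{ABK,CGS2} for $\lambda=\sqrt2$. We compute neither. For nondecreasing $\phi$ vanishing on $(-\infty,0)$, we show that $V_t\phi/v_t$ is nondecreasing in space. On the other hand, $V_t\phi$ can cross a translate of $v_t$ only from above. Near $-\gamma t$, translating $v_t$ is almost the same as multiplying it by a constant, so the second fact says that the ratio is almost nonincreasing there. It is therefore almost constant.

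The crossing property is the classical one of Kolmogorov, Petrovskii and Piskunov \cite{KPP}; see also \cite{McK}. Our proof of it uses the total positivity of the Gaussian kernel \cite{Kar}, in the spirit of Bachmann's work on branching random walks \cite{Bac}. We do not know of an earlier use of its combination with the monotone ratio.

\subsection{Organization of the paper.}
Section~\ref{sec-prelim} contains the facts on the F-KPP equation that we need. The two steps above are Sections~\ref{sec-growth} and~\ref{sec-ratio}. Theorem~\ref{main} is proved in Section~\ref{sec-proof}, and Section~\ref{sec-remarks} contains two closing remarks.

\subsection{Notations.}
We write $\langle f,\eta\rangle=\int f\,d\eta$. Products over $x\in\theta$ count atoms with multiplicity. The letter $B$ denotes a standard Brownian motion. A term $o(1)$ tends to $0$ as time tends to infinity, and may depend on the test function and on the measure under consideration.

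\section{Preliminaries}\label{sec-prelim}

After fixing the test functions and recalling the link with the F-KPP equation, we prove rough bounds on its solutions and the two monotonicity properties.

\subsection{Test functions and the generating functional.}
For measurable $\phi:\R\to[0,1]$, put
\[
\Psi_\theta(\phi)=\E\Big[\prod_{x\in\theta}(1-\phi(x))\Big].
\]
When $\phi=1-e^{-f}$, this is $\E[e^{-\langle f,\theta\rangle}]$. Let $\cF$ be the set of nondecreasing functions $\phi:\R\to[0,1]$, $\phi\not\equiv0$, which vanish on some half-line $(-\infty,b)$.

\begin{lemma}\label{determining}
Let $\theta,\theta'$ be point processes with $\theta([0,\infty))<\infty$ a.s. If $\Psi_\theta(\phi)=\Psi_{\theta'}(\phi)$ for all continuous $\phi\in\cF$, then $\theta\overset{d}{=}\theta'$.
\end{lemma}

\begin{proof}
Write a nonzero $f\in C^1_c(\R)$ as $f_+-f_-$, where $f_\pm(x)=\int_{-\infty}^x(f')^\pm$. For $a,a'>0$ we have $1-e^{-af_+-a'f_-}\in\cF$. So the pair $(\langle f_+,\cdot\rangle,\langle f_-,\cdot\rangle)$, which is a.s.\ finite for $\theta$, has the same Laplace transform for $\theta$ and for $\theta'$. Hence $\langle f,\theta\rangle\overset{d}{=}\langle f,\theta'\rangle$ for all $f\in C_c^1(\R)$.
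\end{proof}

\subsection{BBM and the F-KPP equation.}
For measurable $\phi:\R\to[0,1]$, define
\[
V_t\phi(x)=1-\E\Big[\prod_{k=1}^{n(t)}\big(1-\phi(x+\chi_k(t)-\lambda t)\big)\Big],
\qquad v_t=V_t\one_{[0,\infty)}.
\]
Thus $v_t(x)=\Pb(x+M_t-\lambda t\ge0)$. The operators $V_t$ preserve order and commute with translations. In particular, $V_t\phi\le v_t(\cdot-b)$ if $\phi$ vanishes on $(-\infty,b)$. By the branching property,
\begin{equation}\label{duality}
\Psi_{\theta_t}(\phi)=\Psi_\theta(V_t\phi),\qquad V_{t+s}=V_tV_s .
\end{equation}
Let $H_tg(x)=\E[g(x+B_t-\lambda t)]$. Keeping a single line of descent gives the first inequality below, and a union bound gives the second:
\begin{equation}\label{first-moment}
H_t\phi\le V_t\phi\le e^tH_t\phi .
\end{equation}

For continuous $\phi$, McKean's representation \cite{McK} states that $u(t,x)=V_t\phi(x)$ is the unique $[0,1]$-valued solution of
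\begin{equation}\label{kpp}
\partial_tu=\tfrac12\partial_x^2u-\lambda\partial_xu+u(1-u),\qquad u(0,\cdot)=\phi .
\end{equation}
When $\lambda=\sqrt2$, equation \eqref{kpp} has a stationary solution $w$, the critical travelling wave \cite{KPP,McK}. It is an increasing bijection from $\R$ to $(0,1)$, and
\begin{equation}\label{wave}
V_tw=w,\qquad \lim_{y\to-\infty}w'(y)/w(y)=\sqrt2 .
\end{equation}

\subsection{Rough estimates on the solutions.}
The relevant exponent is
\begin{equation}\label{def-h}
h(t,x):=t-\frac{(x-\lambda t)^2}{2t}=\mu x-\frac{(x+\gamma t)^2}{2t}.
\end{equation}
The next lemma is of a standard kind (see \cite{AW} for spreading and \cite{CR} for large deviations). We prove it in the form we need.

\begin{lemma}\label{rough}
\begin{enumerate}
\item[(a)] For $x<\lambda t$ we have $v_t(x)\le\min\{1,\frac{\sqrt t}{\lambda t-x}\}\,e^{h(t,x)}$. In particular, $v_t(x)\to0$ for each fixed $x$.
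\item[(b)] For $\eps\in(0,1)$ and $A>0$ there are $L,\kappa>0$ such that, whenever $\delta\in(0,1]$, $t>0$ and $|x-\lambda t|\le At$,
\[
V_t(\delta\one_{[-L,L]})(x)\ge\kappa\min\{1,\delta e^{h(t,x)-\eps t}\}.
\]
\item[(c)] If $t\to\infty$ and $x/t\to z\le\lambda-\sqrt2$, then $t^{-1}\log v_t(x)\to\mu z-\frac12(z+\gamma)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{first-moment} and the Gaussian tail bound.

For (b), take $L=\pi/(2\sqrt\eps)$ and $\kappa=\frac\eps2e^{-AL}$. Put $q=x/t-\lambda$ and $r=1-q^2/2-\eps$, so that $|q|\le A$ and $rt=h(t,x)-\eps t$. On $[0,t]\times[-L,L]$ consider
\[
g(s,y)=\kappa\min\{1,\delta e^{rs}\}\,e^{-qy}\cos(\sqrt\eps\,y).
\]
It vanishes at $y=\pm L$, and $0\le g\le\eps/2$. Except for at most one value of $s$,
\[
\partial_sg\le rg=\tfrac12\partial_y^2g+q\partial_yg+(1-\tfrac\eps2)g\le\tfrac12\partial_y^2g+q\partial_yg+g(1-g).
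\]
Let $\phi$ be $g(0,\cdot)$ extended by zero, so that $\phi\le\delta\one_{[-L,L]}$. By \eqref{kpp}, the nonnegative function $U(s,y)=V_s\phi(y+sx/t)$ solves $\partial_sU=\frac12\partial_y^2U+q\partial_yU+U(1-U)$. The comparison principle gives $U(t,0)\ge g(t,0)$, which proves (b).

In (c), the proposed limit equals $\lim h(t,x)/t=1-(z-\lambda)^2/2\le0$. The upper bound follows from (a). The lower bound follows from (b), since $v_t(x)\ge V_t\one_{[-L,L]}(x-L)$ and $\eps$ is arbitrary.
\end{proof}

\subsection{Two monotonicity properties.}

\begin{lemma}\label{monotone}
Let $t>0$ and let $\phi:\R\to[0,1]$ be nondecreasing.
\begin{enumerate}
\item[(a)] If $x<y$ and $V_t\phi(x)<v_t(x)$, then $V_t\phi(y)\le v_t(y)$.
\item[(b)] If $\phi$ vanishes on $(-\infty,0)$, then $V_t\phi/v_t$ is nondecreasing.
\item[(c)] The function $\log v_t$ is concave.
\end{enumerate}
\end{lemma}

\begin{proof}
We separate the motion from the branching. For $p\in[0,1]$ let
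\[
N_s(p)=1-\E[(1-p)^{n(s)}]=\frac{e^sp}{1+(e^s-1)p},
\]
and let $N_s$ act on functions pointwise. Then
\begin{equation}\label{splitting}
V_t\phi(x)=\lim_{m\to\infty}(N_{t/m}H_{t/m})^m\phi(x).
\end{equation}
Indeed, given the genealogical tree, $(\chi_k(t))_k$ is a centred Gaussian vector with variances $t$, and its covariances are the times at which the lines of descent separate. The $m$-th term in \eqref{splitting} is what $V_t\phi(x)$ becomes when these separation times are rounded down to multiples of $t/m$. The Gaussian vectors converge in law and $\phi$ has countably many discontinuities, so \eqref{splitting} follows by bounded convergence.

Say that a bounded function $g$ has \emph{type $(+,-)$} if there are no $x<y$ with $g(x)<0<g(y)$. Equivalently, for some $z_0\in[-\infty,\infty]$, we have $g\ge0$ to the left of $z_0$ and $g\le0$ to its right. This property passes to pointwise limits. It is also preserved by $H_s$. This is clear if $z_0$ is infinite. Otherwise, let $p_s$ be the Gaussian kernel of $H_s$, and let $x<y$. The ratio $p_s(y,z)/p_s(x,z)$ increases with $z$; call $k$ its value at $z_0$. Then $(p_s(y,z)-kp_s(x,z))g(z)\le0$ for all $z$, and so $H_sg(y)\le kH_sg(x)$.

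We now follow a pair $(u,v)$, started from $(\phi,\one_{[0,\infty)})$, through the steps of \eqref{splitting}.

(a) The difference $u-v$ initially has type $(+,-)$. This is preserved by $H_s$, and also by $N_s$, which is increasing and so does not change the sign of $u-v$. Hence $V_t\phi-v_t$ has type $(+,-)$.

(b) Assume $\phi\not\equiv0$. At every step $u$ and $v$ are nondecreasing and $u\le v$, and after the first step they are positive. Initially $cv-u$ has type $(+,-)$ for every constant $c>0$, and $H_s$ preserves this. For positive functions, this property says exactly that $u/v$ is nondecreasing. It is also preserved by $N_s$, because
\[
\frac{N_s(v)}{N_s(u)}-1=\frac{v/u-1}{1+(e^s-1)v}
\]
has a nonnegative nonincreasing numerator and a positive nondecreasing denominator.

(c) Apply (b) to $\one_{[a,\infty)}$ with $a>0$. It gives $v_t(x-a)/v_t(x)\le v_t(x)/v_t(x+a)$. So the monotone function $\log v_t$ is midpoint concave, hence concave.
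\end{proof}

\section{A derived property of fixed points}\label{sec-growth}

This section provides all the a priori information on a fixed point that we shall use.

\begin{definition}
A locally finite measure $\eta$ on $\R$ is \emph{tempered} if
\[
\eta([0,\infty))<\infty\qquad\text{and}\qquad\limsup_{r\to\infty}\frac1r\log\eta([-r,0])\le\mu .
\]
\end{definition}

The measure $\nu$ is tempered, and so is every translate of a tempered measure.

\begin{proposition}\label{tempered}
Every fixed point $\Pi$ is almost surely tempered.
\end{proposition}

\begin{proof}
Fix $\beta\in(0,\frac12)$. It suffices to show that the event
\[
\Omega_\beta=\{\Pi([0,\infty))=\infty\}\cup\Big\{\limsup_{r\to\infty}\tfrac1r\log\Pi([-r,0])>\mu+4\beta\Big\}
\]
has probability zero. Take $L$ and $\kappa$ from Lemma~\ref{rough}(b) with $\eps=\beta^2$ and $A=\lambda+\gamma+1$. For $\delta\in(0,1)$, put $\phi_\delta=\delta\one_{[-L,L]}$. Call an integer $n$ \emph{crowded} if $\langle V_n\phi_\delta,\Pi\rangle\ge\kappa$. We claim that on $\Omega_\beta$, for every $\delta$, the crowded integers have upper density at least
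\[
\rho:=\min\Big\{\frac1{\lambda+1},\frac\beta{\gamma+2\beta}\Big\}>0 .
\]

Suppose first that $\Pi$ has arbitrarily large atoms $x$. For $n\in[\frac x{\lambda+1},\frac x\lambda]$ we have $|x-\lambda n|\le n$, so $h(n,x)-\eps n\ge n/4$. When $x$ is large, this gives $V_n\phi_\delta(x)\ge\kappa$, and all these $n$ are crowded.

Suppose next that $\Pi([-r,0])\ge e^{(\mu+4\beta)r}$ for arbitrarily large $r$. Let $n\in[\frac r{\gamma+2\beta},\frac r{\gamma+\beta}]$ and $x\in[-r,0]$. Then $|x-\lambda n|\le An$, $0\le r-\gamma n\le2\beta n$ and $\beta n\le r$. Since $h(n,\cdot)$ increases on $(-\infty,0]$, \eqref{def-h} gives
\[
h(n,x)-\eps n\ge h(n,-r)-\beta^2n\ge-\mu r-3\beta^2n\ge-(\mu+3\beta)r .
\]
Hence $\langle V_n\phi_\delta,\Pi\rangle\ge\kappa\delta e^{\beta r}$. When $r$ is large, all these $n$ are crowded. This proves the claim.

Now let $X_n=1-(1-\delta)^{\Pi_n([-L,L])}$. For crowded $n$,
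\[
\E[X_n\mid\Pi]=1-\prod_{x\in\Pi}(1-V_n\phi_\delta(x))\ge1-e^{-\kappa}.
\]
The Markov chain $(\Pi_n)_{n\ge0}$ is stationary. By Birkhoff's theorem, $\frac1m\sum_{n<m}X_n$ converges a.s.\ to a limit $\bar X$ with $\E[\bar X]=\E[X_0]$. By conditional bounded convergence, $\frac1m\sum_{n<m}\E[X_n\mid\Pi]\to\E[\bar X\mid\Pi]$ a.s., and by the claim this limit is at least $\rho(1-e^{-\kappa})$ on $\Omega_\beta$. Therefore
\[
\rho(1-e^{-\kappa})\,\Pb(\Omega_\beta)\le\E\big[1-(1-\delta)^{\Pi([-L,L])}\big].
\]
The left side does not depend on $\delta$. The right side tends to $0$ as $\delta\downarrow0$, because $\Pi$ is locally finite.
\end{proof}

\section{A ratio theorem for the F-KPP equation}\label{sec-ratio}

We now show that $V_t\phi$ is almost a multiple of $v_t$ wherever a tempered measure can see it. The whole section is deterministic.

Call a sequence $(t_n,x_n)$ \emph{admissible} if $t_n\to\infty$, $x_n/t_n\to-\gamma$ and $\sup_nx_n<\infty$. Adding a constant to $x_n$ preserves admissibility.

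\subsection{The local shape of $v_t$.}

\begin{lemma}\label{slope}
For every admissible sequence and every $a\in\R$,
\[
v_{t_n}(x_n+a)/v_{t_n}(x_n)\to e^{\mu a}.
\]
\end{lemma}

\begin{proof}
We may assume $a>0$. Drop the index $n$ and write $\ell=\log v_t$. For $\beta>0$ and $\beta t\ge a$, concavity gives
\[
\frac{\ell(x+\beta t)-\ell(x)}{\beta t}\le\frac{\ell(x+a)-\ell(x)}a\le\frac{\ell(x)-\ell(x-\beta t)}{\beta t}.
\]
By Lemma~\ref{rough}(c), the right side tends to $\mu+\beta/2$. If $\lambda>\sqrt2$ and $\beta$ is small, the left side likewise tends to $\mu-\beta/2$. Letting $\beta\downarrow0$ proves everything except the lower bound for $\lambda=\sqrt2$.

In that case, define $y$ by $w(y)=v_t(x)$. Since $x$ is bounded above, Lemma~\ref{rough}(a) gives $y\to-\infty$. For $y'<y$ we have $w(y')<v_t(x)$. Lemma~\ref{monotone}(a), applied to $\phi=w(\cdot+y'-x)$, then gives $w(y'+a)\le v_t(x+a)$. Letting $y'\uparrow y$ and using \eqref{wave}, we obtain
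\[
\frac{v_t(x+a)}{v_t(x)}\ge\frac{w(y+a)}{w(y)}\to e^{\sqrt2a}.\qedhere
\]
\end{proof}

\subsection{The ratio is asymptotically constant in space.}
For $\phi\in\cF$, set
\[
c_t(\phi)=V_t\phi(-\gamma t)/v_t(-\gamma t).
\]

\begin{proposition}\label{ratio}
Let $\phi\in\cF$. As $t\to\infty$, $c_t(\phi)$ stays bounded, and for each $b\in\R$,
\begin{equation}\label{shift}
c_t(\phi(\cdot-b))=e^{-\mu b}c_t(\phi)+o(1).
\end{equation}
Moreover, along every admissible sequence,
\begin{equation}\label{ratio-eq}
V_{t_n}\phi(x_n)/v_{t_n}(x_n)=c_{t_n}(\phi)+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that $\phi$ vanishes on $(-\infty,0)$. By Lemma~\ref{monotone}(b), $R_n=V_{t_n}\phi/v_{t_n}$ is a nondecreasing function with values in $[0,1]$. Let $y_n\le z_n$ be the two points $x_n$ and $-\gamma t_n$ in increasing order. Both $(t_n,y_n)$ and $(t_n,z_n)$ are admissible. If \eqref{ratio-eq} fails, then along a subsequence and for some $a\in\R$,
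\[
\lim R_n(y_n)<e^{\mu a}<\lim R_n(z_n).
\]
By Lemma~\ref{slope}, for large $n$ in this subsequence,
\[
V_{t_n}\phi(y_n)<v_{t_n}(y_n+a)\qquad\text{and}\qquad V_{t_n}\phi(z_n)>v_{t_n}(z_n+a).
\]
This contradicts Lemma~\ref{monotone}(a) for $\phi(\cdot-a)$ at the points $y_n+a<z_n+a$.

For the same $\phi$, any $b\in\R$ and any admissible sequence, Lemma~\ref{slope} now gives
\[
\frac{V_{t_n}[\phi(\cdot-b)](x_n)}{v_{t_n}(x_n)}=R_n(x_n-b)\,\frac{v_{t_n}(x_n-b)}{v_{t_n}(x_n)}=e^{-\mu b}c_{t_n}(\phi)+o(1).
\]
This holds in particular for $x_n=-\gamma t_n$. Since every element of $\cF$ is a translate of such a $\phi$, all the assertions follow.
\end{proof}

\subsection{Integration against a tempered measure.}

\begin{proposition}\label{factor}
Let $\phi\in\cF$ and let $\eta$ be tempered. Then $\langle V_t\phi,\eta\rangle<\infty$ for all $t>0$, and as $t\to\infty$,
\[
\langle V_t\phi,\eta\rangle=(c_t(\phi)+o(1))\langle v_t,\eta\rangle+o(1).
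\]
\end{proposition}

\begin{proof}
Choose $b$ with $V_t\phi\le v_t(\cdot-b)$ for all $t$. Finiteness follows from Lemma~\ref{rough}(a). The same lemma and dominated convergence show that $\int_{(0,\infty)}(v_t+V_t\phi)\,d\eta\to0$.

Fix $\eps>0$, and let $x\le0$ satisfy $d:=|x+\gamma t|>\eps t$. Then $d^2/2t\ge\eps d/2$ and $t+|x|\le(1+\frac{1+\gamma}\eps)d$. So there is $\sigma=\sigma(\eps)>0$ with $d^2/2t\ge\sigma(t+|x|)$. By Lemma~\ref{rough}(a) and \eqref{def-h},
\[
v_t(x)\le e^{-\sigma t}e^{(\mu+\sigma)x}.
\]
Since $\eta$ is tempered, $e^{(\mu+\sigma)x}$ is $\eta$-integrable on $(-\infty,0]$. Thus $\int_{|x+\gamma t|>\eps t}v_t\,d\eta\to0$. Applying this with $\eps/2$ to a translate of $\eta$ gives the same conclusion for $v_t(\cdot-b)$, and hence for $V_t\phi$.

Since $\eps$ is arbitrary, we can choose $\eps_t\to0$ so slowly that the integral of $v_t+V_t\phi$ over the complement of
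\[
W_t=\{x\le0:\ |x+\gamma t|\le\eps_tt\}
\]
tends to $0$. Every sequence with $t_n\to\infty$ and $x_n\in W_{t_n}$ is admissible, so \eqref{ratio-eq} gives $\sup_{W_t}|V_t\phi/v_t-c_t(\phi)|\to0$. As $c_t(\phi)$ is bounded, the result follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

We apply Proposition~\ref{factor} twice: to $\nu$, in order to identify the constants $c_t(\phi)$, and then to a realization of $\Pi$.

\subsection{The generating functional of $\cE$.}
By \eqref{duality} and the exponential formula for Poisson processes,
\begin{equation}\label{poisson}
\Psi_{\xi_t}(\phi)=e^{-\langle V_t\phi,\nu\rangle}.
\end{equation}
By the definition of $\cE$, we have $\Psi_{\xi_t}(\phi)\to\Psi_\cE(\phi)$ for continuous compactly supported $\phi$. This convergence extends to every continuous $\phi:\R\to[0,1]$ such that
\begin{equation}\label{tail}
\lim_{b\to\infty}\liminf_{t\to\infty}\Psi_{\xi_t}(\phi\one_{\{|x|>b\}})=1 .
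\end{equation}
Indeed, take continuous cutoffs $\one_{[-b,b]}\le\zeta_b\le\one_{[-b-1,b+1]}$, $b\in\mathbb N$. Then
\[
0\le\Psi_{\xi_t}(\phi\zeta_b)-\Psi_{\xi_t}(\phi)\le1-\Psi_{\xi_t}(\phi\one_{\{|x|>b\}}),
\]
and $\Psi_\cE(\phi\zeta_b)\downarrow\Psi_\cE(\phi)$ by monotone convergence.

\begin{lemma}\label{reference}
The numbers $m_t=\langle v_t,\nu\rangle>0$ stay bounded as $t\to\infty$. For continuous $\phi\in\cF$, the limit $C(\phi)=\lim_{t\to\infty}c_t(\phi)m_t$ exists in $(0,\infty)$, and
\begin{equation}\label{laplace-E}
\Psi_\cE(\phi(\cdot+s))=e^{-e^{\mu s}C(\phi)},\qquad C(\phi(\cdot+s))=e^{\mu s}C(\phi)\qquad(s\in\R).
\end{equation}
\end{lemma}

\begin{proof}
Since $c_t(\one_{[0,\infty)})=1$, Proposition~\ref{factor} and \eqref{shift} give, for each $b$,
\begin{equation}\label{shifted-m}
\langle v_t(\cdot-b),\nu\rangle=(e^{-\mu b}+o(1))m_t+o(1).
\end{equation}
Take a continuous compactly supported $g$ with $\frac12\one_{[0,1]}\le g\le\frac12$. Restricting to the event that the top particle lies in $[0,1)$ gives $V_tg\ge\frac12(v_t-v_t(\cdot-1))$. Hence
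\[
\tfrac12(1-e^{-\mu}+o(1))\,m_t\le\langle V_tg,\nu\rangle+o(1)\to-\log\Psi_\cE(g)<\infty,
\]
and $m_t$ is bounded.

Let $\phi\in\cF$ be continuous. For large $b$ we have $\phi\one_{\{|x|>b\}}\le\one_{[b,\infty)}$, so \eqref{tail} follows from \eqref{poisson} and \eqref{shifted-m}. Therefore $\langle V_t\phi,\nu\rangle\to C(\phi):=-\log\Psi_\cE(\phi)$. Proposition~\ref{factor} now gives $c_t(\phi)m_t\to C(\phi)$, and in particular $C(\phi)<\infty$. Then \eqref{laplace-E} follows from \eqref{shift}. Finally, $\cE$ is not a.s.\ empty, so $\Psi_\cE(\phi(\cdot+s))<1$ for large $s$. Thus $C(\phi)>0$.
\end{proof}

\subsection{Every fixed point is a random shift of $\cE$.}
Let $\Pi$ be a fixed point, and put $Y_t=\langle v_t,\Pi\rangle/m_t$. Let $\phi\in\cF$ be continuous. By Proposition~\ref{tempered}, almost every realization of $\Pi$ is tempered. For such a realization the atoms are bounded above, so $\sup_{x\in\Pi}V_t\phi(x)\to0$ by Lemma~\ref{rough}(a). Proposition~\ref{factor} and Lemma~\ref{reference} then give
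\[
-\log\prod_{x\in\Pi}(1-V_t\phi(x))=(1+o(1))\langle V_t\phi,\Pi\rangle=(C(\phi)+o(1))Y_t+o(1).
\]
Since $C(\phi)>0$, the product differs from $e^{-C(\phi)Y_t}$ by $o(1)$, whether or not $Y_t$ stays bounded. By \eqref{duality}, the expectation of the product is $\Psi_{\Pi_t}(\phi)=\Psi_\Pi(\phi)$. Bounded convergence yields
\begin{equation}\label{key}
\Psi_\Pi(\phi)=\lim_{t\to\infty}\E\big[e^{-C(\phi)Y_t}\big].
\end{equation}

Along some sequence of times tending to infinity, $Y_t$ converges in law in the compact space $[0,\infty]$, say to $Y$. Then $\Psi_\Pi(\phi)=\E[e^{-C(\phi)Y}]$ for all continuous $\phi\in\cF$. Replace $\phi$ by $\phi(\cdot+s)$ and let $s\to-\infty$. The left side tends to $1$ because $\Pi([0,\infty))<\infty$ a.s. The right side tends to $\Pb(Y<\infty)$ by \eqref{laplace-E}. So $Y$ is a.s.\ finite.

Take $Y$ independent of $\cE$ and set $S=\mu^{-1}\log Y\in[-\infty,\infty)$. By \eqref{laplace-E}, for all continuous $\phi\in\cF$,
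\[
\Psi_\Pi(\phi)=\E\big[e^{-e^{\mu S}C(\phi)}\big]=\Psi_{\cE(\cdot-S)}(\phi).
\]
Lemma~\ref{determining} gives $\Pi\overset{d}{=}\cE(\cdot-S)$.

\subsection{Every random shift of $\cE$ is a fixed point.}
This direction is known \cite{Kab,ABK,CGS}; we include a proof for completeness. Translates and mixtures of fixed points are fixed points, and so is the empty process. It therefore suffices to treat $\cE$ itself.

Let $\phi:\R\to[0,1]$ be continuous, compactly supported and not identically zero, and let $s>0$. We check \eqref{tail} for the continuous function $V_s\phi$. Fix $\delta\in(0,1)$. By \eqref{first-moment}, $V_s\phi\le e^sH_s\phi$ and $V_{s+1}(\delta\phi)\ge\delta H_{s+1}\phi$. Comparing Gaussian tails shows that $H_s\phi(x)/H_{s+1}\phi(x)\to0$ as $|x|\to\infty$. So for all large $b$ we have $(V_s\phi)\one_{\{|x|>b\}}\le V_{s+1}(\delta\phi)$, and hence
\[
\Psi_{\xi_t}\big((V_s\phi)\one_{\{|x|>b\}}\big)\ge\Psi_{\xi_{t+s+1}}(\delta\phi)\xrightarrow[t\to\infty]{}\Psi_\cE(\delta\phi).
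\]
This limit tends to $1$ as $\delta\downarrow0$, so \eqref{tail} holds. Consequently,
\[
\Psi_\cE(V_s\phi)=\lim_{t\to\infty}\Psi_{\xi_t}(V_s\phi)=\lim_{t\to\infty}\Psi_{\xi_{t+s}}(\phi)=\Psi_\cE(\phi).
\]
By \eqref{duality}, $\cE$ is a fixed point. The proof of Theorem~\ref{main} is complete.\qed

\section{Some additional remarks}\label{sec-remarks}

\subsection{The law of the shift.}
By \eqref{laplace-E}, $C(\phi)$ takes every positive value. So \eqref{key} shows that the law of $S$ is determined by that of $\Pi$, and that
\[
\frac{\langle v_t,\Pi\rangle}{\langle v_t,\nu\rangle}\xrightarrow{\ d\ }e^{\mu S}\qquad(t\to\infty).
\]
A formula of this kind appears in \cite{CGS} for $\lambda=\sqrt2$.

\subsection{Domains of attraction.}
A second result of \cite{CCSZ}, Theorem 1.5 there, describes the domain of attraction of each fixed point. We have not reproved it. Proposition~\ref{tempered} relies on stationarity, and the explicit integrals in that result reflect the sharp asymptotics of $v_t$, which we never compute.

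\end{document}
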